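\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathsf F}
\newcommand{\hG}{\widehat G}
\newcommand{\ii}{\mathbf i}
\newcommand{\lp}{(\!(z^{-1})\!)}
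\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grl}{\operatorname{gr}_{\mathrm{loop}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}

\title[Shifted twisted Yangians and Dirac reduction]{Shifted twisted Yangians and Dirac reduction\\ for all symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tappeiner and Topley identified the semiclassical limit of the shifted twisted Yangian of type {\sf AI} with a Dirac reduction of a semiclassical shifted Yangian. We extend this theorem to every simple Lie algebra, every symmetric pair and every compatible shift, dominant or not. We also treat shifts which are not even, where the involution of the Lie algebra is replaced by an automorphism of order four. In each case we construct the shifted twisted Yangian and prove a PBW theorem. Finally we classify the graded Poisson involutions for dominant shifts, and find that no twisted case has been left out.
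\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\g$ be a complex simple Lie algebra and let $\mu$ be a coweight. The shifted Yangian $Y_\mu$ quantizes an infinite dimensional affine Poisson scheme $\W_\mu$, which contains the affine Grassmannian slices $\overline{\W}{}^\lambda_\mu$ as Poisson subvarieties \cite{KWWY14, FKPRW18, KPW22}. These algebras originate in the work of Brundan and Kleshchev \cite{BK06} on finite $W$-algebras of type {\sf A}.

Slodowy slices in the other classical types are fixed loci of involutions on slices of type {\sf A}, and their Poisson brackets are obtained by Dirac reduction \cite{To23}. Dirac reduction has no general non-commutative counterpart. So for each Poisson involution of $\W_\mu$ one has to ask which algebra, if any, quantizes the fixed locus.

Tappeiner and Topley gave the first answer for non-zero shifts. Starting from the Drinfeld presentation of \cite{LWZ23}, they defined shifted twisted Yangians of type {\sf AI} and proved that these quantize the Dirac reductions for dominant even $\mu$ \cite[Theorem~A]{TT24}. The analogue in type {\sf AII} was proved in \cite{LPTTW25}. Lu, Wang and Weekes then treated the quasi-split symmetric pairs of type {\sf ADE}, with even shifts which need not be dominant \cite[Theorem~B]{LWW25}. They also announced that some of their constructions would be extended beyond the quasi-split case. Certain shifts which are not even occur in work on Coulomb branches of quivers with involution \cite{SSX25, Wa26}. In all of these papers the algebra is defined by generators and relations.

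For a general symmetric pair, the unshifted twisted Yangian was introduced in \cite{Ma02, BR17}, and Lu recently classified its embeddings in the Yangian and proved a PBW theorem \cite{Lu26}. Together with \cite[Theorem~A]{LWW25}, this settles the case $\mu=0$. In this paper we pass from $\mu=0$ to all shifts by a uniform construction, which does not require a presentation.

\subsection{Statement of results}

Let $G$ be the adjoint group of $\g$ and let $\hG=\operatorname{Aut}(\g)\supseteq G$. Fix a maximal torus $T$ and simple roots $\{\alpha_i\}_{i\in I}$, and write $\mu_i=\langle\mu,\alpha_i\rangle$. A subset $J\subseteq I$ gives opposite parabolic subgroups $P^\pm=LN^\pm$. We call a triple $(J,\theta,\mu)$, with $\theta\in\hG$, \emph{admissible} if
\begin{equation}\label{e:adm}
\theta(P^\pm)=P^\mp,\qquad \mu_j=0\ \text{ for } j\in J,\qquad \theta(\mu)=-\mu,\qquad \theta^2=(-1)^\mu .
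\end{equation}
For such a triple, $\tau(g)(z)=\theta^{-1}g(-z)^{-1}\theta^{-1}$ is a Poisson involution of $\W_\mu\subseteq G\lp$. Put $y_\mu=\C[\W_\mu]$ and let $R(y_\mu,\tau)$ be the Dirac reduction.

Here are two sources of admissible triples. First, take any symmetric pair, let $J$ be the set of black nodes of its Satake diagram, and let $\mu$ be any even coweight which vanishes on $J$ and is invariant under the diagram involution. Second, let $\g=\mathfrak{sl}_n$ and let $\mu$ be the partition of a nilpotent element with $n$ Jordan blocks in an orthogonal ($\varepsilon=1$) or symplectic ($\varepsilon=-1$) Lie algebra. Take $\theta(x)=-Kx^\top K^{-1}$, where $K$ is invertible, commutes with $\mu$, and satisfies $K^\top=-\varepsilon(-1)^\mu K$. This $\theta$ has order four unless all parts of $\mu$ have the same parity, which is the case considered in \cite{TT24, LPTTW25}.

Our construction has two steps. We show that $\mu=\nu-\theta(\nu)$ for a suitable coweight $\nu$, and that $\theta_0=\theta\,(-1)^\nu$ is an involution. Let $\B\subseteq Y_0$ be a twisted Yangian for $\theta_0$. Using the coaction $\Delta:Y_\nu\to Y_\nu\otimes Y_0$ we set
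\begin{equation}\label{e:A}
A=\{a\in Y_\nu\mid \Delta(a)\in Y_\nu\otimes\B\}.
\end{equation}
We then find a Weyl algebra inside $A$, and define the \emph{shifted twisted Yangian} $\Y^\theta_\mu$ to be its centraliser in $A$. When $\theta^2=1$ we take $\nu=\mu/2$, the Weyl algebra is $\C$, and $\Y^\theta_\mu=A$.

\begin{TheoremA}
For every simple Lie algebra and every admissible triple there is an isomorphism of graded Poisson algebras
\[
R(y_\mu,\tau)\isoto \gr\Y^\theta_\mu .
\]
Moreover $\Y^\theta_\mu$ has a basis of ordered monomials in the following generators. For each $r>0$ there is one of degree $r+\frac12\langle\mu,\alpha\rangle$ for each root $\alpha$ of $N^+$, and there are $\dim\{x\in\Lie L\mid\theta x=(-1)^{r-1}x\}$ further generators of degree $r$.
\end{TheoremA}

Compared with \cite[Theorem~B]{LWW25}, this removes the hypotheses that the pair is quasi-split, that $\g$ is simply laced, and that $\mu$ is even. As in \cite{TT24}, there is a consequence for slices.

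\begin{Corollary*}
Let $\lambda\ge\mu$ be a dominant coweight which is $G$-conjugate to $-\theta(\lambda)$. Then $\tau$ preserves $\overline{\W}{}^\lambda_\mu$, and the Dirac reduction of $\C[\overline{\W}{}^\lambda_\mu]$ is a Poisson quotient of $\gr\Y^\theta_\mu$.
\end{Corollary*}

Our second theorem shows that, for dominant shifts, the conditions \eqref{e:adm} are forced.

\begin{TheoremB}
Let $\mu$ be dominant and $J=\{j\mid\mu_j=0\}$. Every graded Poisson involution of $y_\mu$ is conjugate, by a graded Poisson automorphism, to either:
\begin{itemize}
\item[(i)] the involution $\tau$ of an admissible triple $(J,\theta,\mu)$; or
\item[(ii)] the involution $g\mapsto\theta g\theta^{-1}$, where $\theta\in\hG$, $\theta^2=1$ and $\theta(\mu)=\mu$.
\end{itemize}
\end{TheoremB}

In case (ii) the fixed locus is just the untwisted space $\W_\mu$ of the reductive group $(G^\theta)^\circ$. Our last theorem relates $\Y_\mu^\theta$ to the original definition.

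\begin{TheoremC}
Suppose that $\theta^2=1$ and that $\mu=2\nu$ is dominant.
\begin{enumerate}
\item $\Y^\theta_\mu$ is a filtered subalgebra of $\B$. If $\fs$ is the twisted current algebra with $\grl\B=U(\fs)$, then $\grl\Y^\theta_\mu=U(\fs_\nu)$, where
\[
\fs_\nu=\fs\cap\Big(\ft[z]\oplus\bigoplus_\alpha z^{|\langle\nu,\alpha\rangle|}\g_\alpha[z]\Big),\qquad \ft=\Lie T.
\]
\item Let $\theta$ be the Chevalley involution, with $\g$ not of type ${\sf G}_2$, and let $\B$ be the twisted Yangian with Drinfeld generators $h_{i,r},b_{i,s}$. Then $\Y^\theta_\mu$ is generated by all $h_{i,r}$ and the $b_{i,s}$ with $s\ge\nu_i$.
\end{enumerate}
\end{TheoremC}

For $\g=\mathfrak{sl}_n$ and $\nu_i=s_{i,i+1}$, part (2) and \cite[Theorem~3.2]{TT24} identify $\Y_\mu^\theta$ with the $\mathfrak{sl}_n$ form of their algebra $\Y_n(\sigma)$, in which the generators $h_{0,r}$ are omitted. So Theorem~A contains \cite[Theorem~A]{TT24}, up to the central factor which distinguishes $\mathfrak{gl}_n$ from $\mathfrak{sl}_n$.

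We do not give defining relations for $\Y^\theta_\mu$ in general, and we compare it with algebras defined by relations only in the setting of Theorem~C(2). Theorem~A holds for every allowed choice of $\nu$ and $\B$, but we do not prove that different choices give isomorphic algebras.

Several ideas below have precedents. The use of a map $g\mapsto g\sigma(g)$ to compute Dirac brackets comes from \cite{Xu03, LWW25}. Splitting off a Weyl algebra is a classical device; compare \cite{Lo10, KPW22}. Our automorphisms of order four are close to the pseudo-involutions of \cite{RV22}, and related fixed loci in affine Grassmannian slices are studied in \cite{CY26}.

\section{Preliminaries}

We work over $\C$, and calculations with points of schemes take place over an arbitrary commutative $\C$-algebra. The identity counts as an involution.

\subsection{Loop groups and shifted Yangians}

For an algebraic group $M$ let $M_1$ be the kernel of $M[[z^{-1}]]\to M$. The logarithm identifies $M_1$ with $z^{-1}(\Lie M)[[z^{-1}]]$, and we write $\log h=\sum_{r>0}h^{(r)}z^{-r}$. The map $h\mapsto h^{(1)}$ is a homomorphism. If $M$ is unipotent and $n\in M\lp$, then $M[z]n$ meets $M_1$ in a unique point, denoted $\bar n$.

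Let $U^\pm\subseteq G$ be the standard maximal unipotent subgroups. Then $\W_\mu=U_1^+T_1z^\mu U_1^-$ is a closed subscheme of $G\lp$, and $\W_0=G_1$. We write
\[
\pi:U^+\lp\, T_1z^\mu\, U^-\lp\longrightarrow\W_\mu
\]
for the retraction which is invariant under $U^+[z]$ on the left and $U^-[z]$ on the right. We view points of $\hG\lp$ as matrices acting on $\g$. The coefficients of the tautological point $g(z)$ of $\W_\mu$ generate $y_\mu$.

The shifted Yangian $Y_\mu$ has generators $E_i^{(r)},F_i^{(r)}$ ($r>0$) and $H_i^{(r)}$ ($r>-\mu_i$), with the relations of \cite[\S3]{KPW22}. It is graded by the root lattice. We write $Y=Y_0$, and $Y_\mu^{\le}$ for the subalgebra generated by the $F_i^{(r)}$ and $H_i^{(r)}$. Put $S_i=H_i^{(2-\mu_i)}-\frac12(H_i^{(1-\mu_i)})^2$. With $d_i>0$ the symmetrizing integers, we have
\begin{equation}\label{e:rels}
[S_i,E_i^{(r)}]=2d_iE_i^{(r+1)},\qquad
[E_i^{(r+1)},E_i^{(s)}]-[E_i^{(r)},E_i^{(s+1)}]=d_i\big(E_i^{(r)}E_i^{(s)}+E_i^{(s)}E_i^{(r)}\big).
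\end{equation}

We use the following results of \cite{FKPRW18, KPW22}. The second reference covers all types and proves that the coproduct quantizes multiplication \cite[Theorem~1.3]{KPW22}. The estimate \eqref{e:tri} is contained in \cite[Lemma~2.5]{HZ24}.

\begin{itemize}
\setlength{\itemsep}{4pt}
\item[(Y1)] There are root vectors $E_\alpha^{(r)},F_\alpha^{(r)}$ ($\alpha>0$, $r>0$), which are iterated commutators of generators. The ordered monomials in the $E_\alpha^{(r)},F_\alpha^{(r)},H_i^{(r)}$, with the $E$'s on the left, form a basis of $Y_\mu$. A decomposition $\mu=\mu'+\mu''$ gives a filtration $\F^{\mu',\mu''}$ in which these variables have degrees $r+\langle\mu',\alpha\rangle$, $r+\langle\mu'',\alpha\rangle$, $r+\mu_i$. We have $\gr Y_\mu=y_\mu$, and the symbols of the three families freely generate $\C[U_1^+]$, $\C[U_1^-]$, $\C[T_1]$. The degree corresponds to the action $g(z)\mapsto t^{\mu'}g(z/t)t^{\mu''}$, and the weight to conjugation by $T$.

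\item[(Y2)] For antidominant $\eta,\eta'$ there is an injective \emph{shift homomorphism} $Y_\mu\to Y_{\mu+\eta+\eta'}$, which raises the superscripts of $E_i^{(r)},F_i^{(r)},H_i^{(r)}$ by $-\eta_i$, $-\eta'_i$, $-\eta_i-\eta_i'$. It quantizes the \emph{shift map} $\W_{\mu+\eta+\eta'}\to\W_\mu$, $g\mapsto\pi(z^{-\eta}gz^{-\eta'})$. The pullback along this map is injective and Poisson.

\item[(Y3)] $Y_\nu$ is a right $Y$-comodule algebra, and for $\nu=0$ the coaction is the usual coproduct. The coaction $\Delta$ preserves weights, is filtered for $\F^{\nu,0}$ and $\F^{0,0}$, and commutes with the shift homomorphisms having $\eta'=0$. It quantizes the right action $g\cdot h=\pi(gh)$ of $G_1$ on $\W_\nu$. Moreover
\begin{equation}\label{e:tri}
\Delta(Y_\nu^\le)\subseteq Y_\nu^\le\otimes Y,\qquad \Delta(E_i^{(r)})\in E_i^{(r)}\otimes1+Y_\nu^\le\otimes Y.
\end{equation}

\item[(Y4)] If $\mu$ is antidominant then $\W_\mu$ is stable under left and right multiplication by $G_1$, and is a Poisson subscheme of the loop group. That is, $x=g$ satisfies
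\begin{equation}\label{e:Skl}
\{x_1(z),x_2(w)\}=\frac{[\Omega,\,x_1(z)x_2(w)]}{z-w}.
\end{equation}
Here the subscripts indicate tensor factors, and $\Omega=\sum_a\xi_a\otimes\xi^a$ is the Casimir tensor of a suitably normalised invariant form $(\cdot,\cdot)$.
\end{itemize}

On each weight space the filtrations in (Y1) differ only by a shift of the index. So they define the same Poisson algebra, and we may allow $\mu',\mu''$ to be half-integral. The \emph{canonical grading} of $y_\mu$, used in Theorems~A and~B, is the $\frac12\Z$-grading with $\mu'=\mu''=\mu/2$. The bracket has degree $-1$.

\subsection{Dirac reduction and the reflection equation}

Let $D$ be a Poisson algebra with a Poisson involution $\tau$, and let $\mathcal I$ be the ideal generated by all $a-\tau a$. The Dirac reduction is $R(D,\tau)=D^\tau/\mathcal I^\tau\cong D/\mathcal I$, the coordinate ring of the fixed scheme. It is functorial, and its bracket is
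\begin{equation}\label{e:Dirac}
\{a+\mathcal I,b+\mathcal I\}=\tfrac12\big(\{a,b\}+\{a,\tau b\}\big)+\mathcal I .
\end{equation}
For $x\in\hG\lp$ put $x^*(z)=x(-z)^{-1}$. This is an anti-involution. Put also
\[
\mathrm{RE}(x)=\frac{[\Omega,x_1(z)x_2(w)]}{z-w}+\frac{x_1(z)\,\Omega\, x_2(w)-x_2(w)\,\Omega\, x_1(z)}{z+w}.
\]

\begin{Lemma}\label{L:RE}
Let $x\in\hG(D\lp)$ satisfy \eqref{e:Skl}.
\begin{enumerate}
\item Then so do $x^*$ and $axb$, for $a,b\in\hG$.
\item If $\tau(x)=x^*$, the image of $x$ over $R(D,\tau)$ satisfies $2\{x_1(z),x_2(w)\}=\mathrm{RE}(x)$.
\item If $\theta_0\in\hG$ is an involution, then $u=x\theta_0x^*$ satisfies $\{u_1(z),u_2(w)\}=\mathrm{RE}(u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tensor $\Omega$ is $\hG$-invariant. Inversion and the substitution $z\mapsto-z$ each change the sign in \eqref{e:Skl}. This gives (1). By the Leibniz rule
\[
\{x_1(z),x_2^*(w)\}=\frac{x_1(z)\,\Omega\, x_2^*(w)-x_2^*(w)\,\Omega\, x_1(z)}{z+w},
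\]
so (2) follows from \eqref{e:Dirac}. For (3), let $x',x''$ be the two copies of $x$ over $D\otimes D$. A product of two Poisson commuting solutions of \eqref{e:Skl} is a solution, so $v=x'\theta_0x''^*$ is one. The flip of $D\otimes D$ sends $v$ to $v^*$. The Dirac reduction by the flip is $D$ with half of its bracket, and $v$ maps to $u$. Now apply (2).
\end{proof}

\subsection{Twisted Yangians}

Besides $\F=\F^{0,0}$, the Yangian has the loop filtration, in which the PBW variables with superscript $r$ have degree $r-1$. We have $\grl Y=U(\g[z])$. By the PBW theorem, an element of $\F_{r+1}Y$ with no constant term has loop degree at most $r$. Its loop symbol in that degree is the \emph{linear term} of its symbol in $y_0$. This identifies the cotangent Lie algebra of $G_1$ at $1$ with $\g[z]$.

By \eqref{e:Skl} there is a second identification of graded Lie algebras, in which
\begin{equation}\label{e:cot}
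xz^r\ \text{ is the differential of }\ h\mapsto-(x,h^{(r+1)}).
\end{equation}
By Schur's lemma the two differ by a map $xz^r\mapsto c^ra(x)z^r$ with $a\in\hG$. Comparing weights shows that $a=-1$ on $\ft$.

Let $\theta_0\in\hG$ be an involution normalising $T$. Put
\[
\sigma_0(h)=\theta_0h^*\theta_0,\qquad K_1=\{k\in G_1\mid k\sigma_0(k)=1\}.
\]
Thus $k\in K_1$ if and only if $\theta_0k^{(r)}=(-1)^rk^{(r)}$ for all $r$. Under the first identification, the annihilator of $\Lie K_1$ is the twisted current algebra
\[
\fs=\{x(z)\in\g[z]\mid \vartheta\, x(-z)=x(z)\},\qquad \vartheta=a\theta_0a^{-1}.
\]
Note that $\vartheta=\theta_0$ on $\ft$. A \emph{twisted Yangian for $\theta_0$} is a subalgebra $\B\subseteq Y$ with $\Delta(\B)\subseteq Y\otimes\B$ and $\grl\B=U(\fs)$.

\begin{Theorem}[{\cite[Theorems~A and~B]{Lu26}}]\label{T:Lu}
Twisted Yangians exist for every involution, and each of them contains $\g^\vartheta$. If $\vartheta\ne1$, each contains elements of $\F_2Y$ lifting $\g^{-\vartheta}z$. If $\vartheta=1$, each contains elements of $\F_3Y$ lifting $\g z^2$. In both cases these subspaces, together with $\g^\vartheta$, generate $\fs$.
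\end{Theorem}

The filtered degrees are read off from Lu's explicit generators, since Drinfeld's elements $\mathcal J(x)$ lie in $\F_2Y$. Lu works with right coideals. We pass to left coideals using the automorphism
\[
\kappa:\quad E_i^{(r)}\mapsto(-1)^rF_i^{(r)},\qquad F_i^{(r)}\mapsto(-1)^rE_i^{(r)},\qquad H_i^{(r)}\mapsto(-1)^rH_i^{(r)}
\]
of $Y$, which reverses the coproduct. The next lemma is known from \cite{LWW25, Lu26}; we include a short proof in our conventions.

\begin{Lemma}\label{L:grB}
For the filtration $\F$ we have $\gr\B=\C[G_1/K_1]$.
\end{Lemma}

\begin{proof}
The linear terms of $\gr\B$ form a Lie subalgebra of $U(\fs)\cap\g[z]=\fs$, and this subalgebra is all of $\fs$ by Theorem~\ref{T:Lu}. Let $f\in\gr\B$ and $\xi\in\Lie K_1$. The derivative of $f$ along right translation by $\xi$ is $(1\otimes\xi)\Delta(f)$. It vanishes because $\Delta(f)\in y_0\otimes\gr\B$. Hence $\gr\B\subseteq\C[G_1/K_1]$.

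Every $h\in G_1$ is uniquely $(h\sigma_0(h))^{1/2}k$ with $k\in K_1$. So $\C[G_1/K_1]$ is a positively graded polynomial algebra whose cotangent space at the origin is $\fs$. Equality follows from the graded Nakayama lemma.
\end{proof}

\section{Involutions of the semiclassical shifted Yangian}

\subsection{Two families of Poisson automorphisms}\label{ss:aut}

Fix $J\subseteq I$ and put $\rho=\sum_{i\notin J}\varpi_i^\vee$. Let $\omega$ be the Chevalley involution, which commutes with the pinned diagram automorphisms.

Suppose that $\theta\in\hG$ exchanges $P^+$ and $P^-$. Choose a diagram automorphism $\gamma$ with $\omega\gamma\in G\theta$. Then $\omega\gamma(P^\pm)$ is $G$-conjugate to $P^\mp$ and contains $TU^\mp$, so it equals $P^\mp$. It follows that
\begin{equation}\label{e:coset}
\theta\in L\,\omega\gamma,\qquad\gamma(J)=J,\qquad\theta(\rho)=-\rho .
\end{equation}
In the same way, if $\theta$ preserves $P^+$ and $P^-$ then $\theta(\rho)=\rho$.

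Let $\mu$ vanish on $J$, so that $\W_\mu=N_1^+z^\mu L_1N_1^-$. Define
\[
\begin{array}{ll}
c_\theta(g)=\theta g\theta^{-1}&\text{ if }\theta(P^\pm)=P^\pm\text{ and }\theta(\mu)=\mu,\\[2pt]
\tau_\theta(g)=\theta^{-1}g^*\theta\,(-1)^\mu&\text{ if }\theta(P^\pm)=P^\mp\text{ and }\theta(\mu)=-\mu .
\end{array}
\]

\begin{Lemma}\label{L:aut}
The maps $c_\theta$ and $\tau_\theta$ are Poisson automorphisms of $\W_\mu$ which preserve the canonical grading. Moreover $\tau_\theta^2=c_{\theta'}$, where $\theta'=\theta^{-2}(-1)^\mu$.
\end{Lemma}

\begin{proof}
Writing $\tilde h=\theta^{-1}h^*\theta$, we have
\begin{equation}\label{e:tauGauss}
\tau_\theta(n_+z^\mu l\,n_-)=\tilde n_-\cdot z^\mu\tilde l\cdot(-1)^\mu\tilde n_+(-1)^\mu .
\end{equation}
So $\tau_\theta$ preserves $\W_\mu$, as does $c_\theta$. The claims about the grading and about $\tau_\theta^2$ follow by substitution. For antidominant $\mu$ both maps are Poisson, by (Y4) and Lemma~\ref{L:RE}(1). In general take $\eta=-2c\rho$ with $c\in\Z$ large. Then $\mu+2\eta$ is antidominant, and both maps commute with the shift map $\W_{\mu+2\eta}\to\W_\mu$, $g\mapsto\pi(z^{-\eta}gz^{-\eta})$. The lemma now follows from (Y2).
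\end{proof}

From now until the end of Section~\ref{s:main}, the triple $(J,\theta,\mu)$ is admissible and $\tau=\tau_\theta$. Then $\tau(g)\theta=(g\theta)^*$ and $(z^\mu\theta)^*=z^\mu\theta$. Each $g\in\W_\mu$ has a unique expression
\[
g\theta=n\,z^\mu l\,\theta\,n'^*\qquad\text{with } n,n'\in N_1^+,\ l\in L_1.
\]
In these coordinates $\tau(n,l,n')=(n',\sigma(l),n)$, where $\sigma(l)=\theta l^*\theta^{-1}$. The fixed scheme is therefore
\begin{equation}\label{e:fixed}
\W_\mu^\tau\cong N_1^+\times L_1^\sigma,\qquad L_1^\sigma=\{l\in L_1\mid\theta\, l^{(r)}=(-1)^{r-1}l^{(r)}\text{ for all }r\}.
\end{equation}

\subsection{Halving the shift}

An automorphism of $L$ of finite order preserves a Borel subgroup and a maximal torus in it \cite[Theorem~7.5]{St68}. Replacing $\theta$ by $l\theta l^{-1}$, with $l\in L$, conjugates $\tau$ by $c_l$. So we may, and do, assume that $\theta$ preserves $T$ and the positive roots of $L$.

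\begin{Lemma}\label{L:half}
There is a coweight $\nu$ such that $\nu-\theta(\nu)=\mu$ and $\langle\nu,\alpha\rangle\in\{0,-1\}$ for every positive root $\alpha$ of $L$. For such $\nu$ the element $\theta_0=\theta\,(-1)^\nu$ is an involution exchanging $P^+$ and $P^-$, and
\begin{equation}\label{e:key}
z^\nu\theta_0(z^\nu)^*=z^\mu\theta .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\theta^2\in G$, we have $\gamma^2=1$ in \eqref{e:coset}. So the coset $L\theta$ contains the involution $\omega\gamma$. Some $L$-conjugate $\theta_1$ of this involution preserves $T$ and the positive roots of $L$. Then $\theta=t\theta_1$ with $t\in T$, and $(-1)^\mu=\theta^2=t\,\theta(t)$.

Write $t=\exp(\pi\ii x)$ with $x\in\ft$ and $\ii=\sqrt{-1}$. Then $\mu-x-\theta(x)=2\nu'$ for some coweight $\nu'$. Applying $1-\theta$ gives $\mu=\nu'-\theta(\nu')$.

The coset of $\nu'$ modulo the coroot lattice of $L$ contains exactly one $\nu$ which takes values in $\{0,-1\}$ on the positive roots of $L$. The coweight $\theta(\nu)+\mu$ lies in the same coset and has the same property, so it equals $\nu$. Finally $\theta_0^2=(-1)^{\theta(\nu)+\mu+\nu}=(-1)^{2\nu}=1$, and $z^\nu\theta_0(-z)^{-\nu}=z^\nu\theta z^{-\nu}=z^\mu\theta$.
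\end{proof}

Fix such a $\nu$. If $\theta^2=1$ then $\mu$ is even, and we choose $\nu=\mu/2$. Put $\zeta=\nu-\mu/2$. It is fixed by $\theta$ and $\theta_0$, and it agrees with $\nu$ on the roots of $L$. Decompose
\[
\Lie L=\fa^+\oplus\fl_0\oplus\fa^-,
\]
where $z^\nu$ acts on the summands by $z^{-1}$, $1$ and $z$. The subalgebras $\fa^\pm$ are abelian and $\theta$-stable, $\fa^+$ is spanned by positive root vectors, and $\theta_0=-\theta$ on $\fa^\pm$. We write $x_\pm$ for the $\fa^\pm$-component of $x\in\Lie L$.

\subsection{Iwasawa coordinates}

Let $\Sigma=\{s\in L_1\mid\sigma_0(s)=s\}$. Multiplication is an isomorphism
\begin{equation}\label{e:Iw}
N_1^+\times\Sigma\times K_1\isoto G_1 .
\end{equation}
Indeed, $\sigma_0$ is an anti-involution exchanging $N_1^+$ and $N_1^-$, and it fixes $h\sigma_0(h)$ for any $h\in G_1$. By uniqueness of the decomposition $G_1=N_1^+L_1N_1^-$ and of square roots, $h\sigma_0(h)=ns^2\sigma_0(n)$ for unique $n\in N_1^+$ and $s\in\Sigma$. This equation says precisely that $h\in nsK_1$.

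Since $z^{-\nu}(U^+\cap L)_1z^\nu=\exp(\fa^+)(U^+\cap L)_1$, every point of $\W_\nu$ is uniquely of the form
\begin{equation}\label{e:Gauss}
nz^\nu e^qh\qquad\text{with } n\in N_1^+,\ q\in\fa^+,\ h\in P_1^-.
\end{equation}
For $n\in N^+\lp$, $q\in\fa^+$ and any $h\in G_1$ write $[n,q,h]=\pi(nz^\nu e^qh)$. The action in (Y3) is then $[n,q,h]\cdot h'=[n,q,hh']$.

Conjugation by $\rho$ grades $\C[N_1^+]$ by \emph{height}, and the root coordinates of $\log n$ have positive height. For a product $V=N_1^+\times V'$, let $\C[V]^{[m]}$ be the space of functions of height at most $m$ in the first factor. We define $y_\nu^{[m]}$ in this way using \eqref{e:Gauss}. Put
\[
X=N_1^+\times\fa^+\times\Sigma .
\]

\begin{Lemma}\label{L:coords}
The map $(n,q,s,k)\mapsto[n,q,sk]$ is a $K_1$-equivariant isomorphism $X\times K_1\to\W_\nu$. It identifies $y_\nu^{[m]}$ with $\C[X]^{[m]}\otimes\C[K_1]$.
\end{Lemma}

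\begin{proof}
Write $sk=n'h$ with $n'\in N_1^+$ and $h\in P_1^-$. By \eqref{e:Iw}, the map $(s,k)\mapsto h$ is an isomorphism. The point $[n,q,sk]$ has coordinates $(\overline{nc},q,h)$ in \eqref{e:Gauss}, where $c=z^\nu e^qn'e^{-q}z^{-\nu}\in N^+\lp$ does not depend on $n$. The map $n\mapsto\overline{nc}$ has inverse $n\mapsto\overline{nc^{-1}}$. This proves the first claim.

If $f\in\C[N_1^+]$ has height $m$, then $f(\overline{nc^{\pm1}})$ is a polynomial in the coefficients of $\log n$ and $\log c$ of total height $m$. All these variables have positive height, so its height in $n$ is at most $m$. This proves the second claim.
\end{proof}

In particular $\C[X]=y_\nu^{K_1}$. Choose dual bases $\{v_i\}$ of $(\fa^+)^{\theta_0}$ and $\{v^i\}$ of $(\fa^-)^{\theta_0}$, and define functions on $X$ by
\[
q_i=(v^i,q),\qquad p_i=(v_i,s^{(1)}).
\]
Since $v_i$ is orthogonal to $\Lie N^+$ and to $\g^{-\theta_0}$, we have $p_i([n,q,h])=(v_i,h^{(1)})$ for every $h\in G_1$. Let $X_0\subseteq X$ be the zero scheme of all the $p_i$ and $q_i$.

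\begin{Lemma}\label{L:Phi}
For $(n,q,s)\in X_0$ put $g=nz^\nu e^qs$ and $\Phi(n,q,s)=g\theta_0g^*\theta^{-1}$. Then $\Phi:X_0\to\W_\mu^\tau$ is an isomorphism, and it is the identity on the factor $N_1^+$.
\end{Lemma}

\begin{proof}
The equations $q_i=0$ say that $\theta_0q=-q$, that is, $\theta q=q$. Since $s^{(1)}$ is fixed by $\theta_0$, the equations $p_i=0$ say that $s^{(1)}_-=0$. We have $g=ne^{q/z}z^\nu s$, $(e^{q/z})^*=e^{q/z}$ and $s\theta_0s^*=s^2\theta_0$. So \eqref{e:key} gives
\[
g\theta_0g^*=n\,z^\mu\,\big(e^{q/z}\,l_0\,e^{q/z}\big)\,\theta\,n^*,\qquad l_0=z^\nu s^2z^{-\nu}.
\]
Taking logarithms, we see that conjugation by $z^\nu$ maps $\{l\in L_1\mid l_-^{(1)}=0\}$ isomorphically onto $\{l\in L_1\mid l_+^{(1)}=0\}$. By \eqref{e:key} it carries $\sigma_0$ to $\sigma$. Thus $s\mapsto l_0$ is an isomorphism onto $\{l\in L_1^\sigma\mid l_+^{(1)}=0\}$.

Every $l\in L_1^\sigma$ is uniquely $e^{q/z}l_0e^{q/z}$ with $l_0$ of this kind and $q\in(\fa^+)^\theta$, namely with $q=\frac12l_+^{(1)}$. Now use \eqref{e:fixed}.
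\end{proof}

\begin{Remark}\label{R:shift}
Let $\eta=-2c\rho$ with $c\in\Z_{\ge0}$. We may replace $(\mu,\nu)$ by $(\mu+2\eta,\nu+\eta)$ without changing $\theta$, $\theta_0$ or $\fa^\pm$. For large $c$ both new coweights are antidominant. Consider the shift maps
\[
\W_{\nu+\eta}\to\W_\nu,\quad g\mapsto\pi(z^{-\eta}g),\qquad\qquad \W^\tau_{\mu+2\eta}\to\W_\mu^\tau,\quad g\mapsto\pi(z^{-\eta}gz^{-\eta}).
\]
In the coordinates of Lemma~\ref{L:coords} and \eqref{e:fixed}, each is the split surjection $n\mapsto\overline{z^{-\eta}nz^\eta}$ on $N_1^+$ and the identity on the other factors. So they are compatible with $p_i$, $q_i$ and $\Phi$.
\end{Remark}

\begin{Lemma}\label{L:pq}
In $y_\nu$ we have $\{q_i,p_j\}=\delta_{ij}$ and $\{p_i,p_j\}=0$. If $\nu$ is antidominant and $g$ is the tautological point of $\W_\nu$, then the coefficients of $g\theta_0g^*$ lie in $\C[X]$ and Poisson commute with every $p_i$.
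\end{Lemma}

\begin{proof}
By Remark~\ref{R:shift} we may assume throughout that $\nu$ is antidominant. Let $\partial^{\mathrm l}_{a,k}$ and $\partial^{\mathrm r}_{a,k}$ be the derivations of $y_\nu$ given by left and right multiplication by $\xi_az^{-k-1}$. For all $f\in y_\nu$ we have
\[
\{f,g(w)\}=\sum_{a}\sum_{k\ge0}w^k\Big((\partial^{\mathrm l}_{a,k}f)\,\xi^ag(w)-(\partial^{\mathrm r}_{a,k}f)\,g(w)\xi^a\Big).
\]
Indeed both sides are derivations in $f$, and on the coefficients of $g(z)$ this is the expansion of \eqref{e:Skl}.

For $g=u_+tz^\nu u_-\in U_1^+T_1z^\nu U_1^-$ we have $p_i(g)=(v_i,u_-^{(1)})$. Left multiplication by an element of $G_1$ replaces $u_-$ by $(z^{-\nu}u'z^\nu)u_-$ for some $u'\in U_1^-$. The $\fa^-$-component of $\log(z^{-\nu}u'z^\nu)$ is $O(z^{-2})$, so $p_i$ is left invariant. On the other side, $p_i(gh)=p_i(g)+(v_i,h^{(1)})$ for $h\in G_1$. Therefore
\[
\{g(w),p_i\}=g(w)v_i .
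\]
So $\{\cdot,p_i\}$ generates right multiplication by $e^{tv_i}$, which sends $[n,q,h]$ to $[n,q+tv_i,e^{-tv_i}he^{tv_i}]$. This flow adds $t\delta_{ij}$ to $q_j$. It fixes $p_j$, because $\fa^+$ is abelian. It fixes $g\theta_0g^*$, because $\theta_0v_i=v_i$. Finally $g\theta_0g^*$ is $K_1$-invariant, as $k\theta_0k^*=\theta_0$ for $k\in K_1$.
\end{proof}

\section{Quantization of the Dirac reduction}\label{s:main}

Fix a twisted Yangian $\B$ for $\theta_0$ and define the subalgebra $A\subseteq Y_\nu$ by \eqref{e:A}. In this section degrees refer to $\F=\F^{\nu,0}$ unless stated otherwise. Pairing weights with $\zeta$ gives a grading of $Y_\nu$ by \emph{$\zeta$-weight}. Since $\zeta\in\g^\vartheta\subseteq\B$, the subalgebra $\B$ is graded by $\zeta$-weight. Hence so is $A$.

\subsection{Lifting invariants}

The filtration $\F$ need not be bounded below, so we cannot argue by induction on degree in $Y_\nu$ itself. Let $Y_\nu^{[m]}$ be the span of the products of generators in which at most $m$ factors have the form $E_i^{(r)}$ with $i\notin J$. These spaces form an algebra filtration, and they are subcomodules by \eqref{e:tri}.

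Moving the $E$'s to the left never increases the number of such factors. So $Y_\nu^{[m]}$ has as a basis the PBW monomials of height at most $m$, where $E_\alpha^{(r)}$ has height $\langle\rho,\alpha\rangle$ and the other variables have height $0$. By (Y1) we get $\gr Y_\nu^{[m]}=y_\nu^{[m]}$.

Every PBW variable of height $0$ has positive degree, except for the $E_\alpha^{(1)}$ with $\g_\alpha\subseteq\fa^+$. These have degree $0$ and $\zeta$-weight $-1$. Also, only finitely many variables have degree below a given bound. Consequently:
\begin{equation}\label{e:bounded}
\text{$\F$ is bounded below on $Y_\nu^{[m]}$, and the $\zeta$-weights of $\F_dY_\nu^{[m]}$ are bounded above.}
\end{equation}
For any subalgebra $A'\subseteq Y_\nu$ we put $A'^{[m]}=A'\cap Y_\nu^{[m]}$.

\begin{Proposition}\label{P:lift}
We have $\gr A^{[m]}=\C[X]^{[m]}$ for all $m$. In particular $\gr A=\C[X]$.
\end{Proposition}

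\begin{proof}
Put $M=Y_\nu^{[m]}$ and $V=\gr M$, so that $V$ is a rational $G_1$-module. By Lemma~\ref{L:coords}, $V\cong\C[X]^{[m]}\otimes\C[K_1]$ as a $K_1$-module. Thus $V^{K_1}=\C[X]^{[m]}$ and $H^1(K_1,V)=0$. The symbol $v$ of an element of $A^{[m]}$ satisfies $\Delta(v)\in V\otimes\C[G_1/K_1]$ by Lemma~\ref{L:grB}, so $v\in V^{K_1}$.

For the converse consider the filtered complex
\[
M\otimes\B\xrightarrow{\ \partial\ }M\otimes Y\otimes\B\xrightarrow{\ \partial\ }M\otimes Y\otimes Y\otimes\B,
\]
where $\partial$ is the alternating sum of $\Delta$ applied to each factor. We claim that the associated graded complex is exact in the middle.

By Lemma~\ref{L:grB}, a cocycle there is a regular $V$-valued function $c$ on $G_1\times G_1/K_1$ with
\[
g\,c(h,x)-c(gh,x)+c(g,hx)=0 .
\]
Let $o\in G_1/K_1$ be the base point. Then $k\mapsto c(k,o)$ is a cocycle of $K_1$, so $c(k,o)=kw-w$ for some $w\in V$. The function $g\mapsto gw-c(g,o)$ is right $K_1$-invariant, so it defines $f\in V\otimes\C[G_1/K_1]$. The cocycle identity gives $c(g,x)=gf(x)-f(gx)=(\partial f)(g,x)$. This proves the claim.

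Now let $v\in V^{K_1}$ have degree $d$. Then $\Delta(v)$ lies in $V\otimes\gr\B$ and is killed by $\partial$. Lift it to $b\in\F_d(M\otimes\B)$. If $\partial b\ne0$, then $\partial b$ has some degree $e<d$, and its symbol is a cocycle. By the claim we can change $b$ by an element of degree $e$ so as to lower the degree of $\partial b$. By \eqref{e:bounded} we reach $\partial b=0$ after finitely many steps.

Let $\epsilon$ be the counit and put $a=(1\otimes\epsilon)(b)$. Applying $1\otimes1\otimes\epsilon$ to $\partial b=0$ gives $\Delta(a)=b$. So $a\in A^{[m]}$, and its symbol is $v$.
\end{proof}

\subsection{Splitting off a Weyl algebra}

By Proposition~\ref{P:lift}, $\F_{-1}A^{[0]}=0$ and $\F_0A^{[0]}$ is the commutative algebra $\C[\fa^+]$, whose $\zeta$-weights are at most $0$. The function $q_i$ has degree $0$ and $\zeta$-weight $-1$, while $p_i$ has degree $1$ and $\zeta$-weight $1$. So they have unique lifts $\hat q_i,\hat p_i\in A^{[0]}$ of the same degree and $\zeta$-weight.

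By Lemma~\ref{L:pq} we have $[\hat q_i,\hat p_j]=\delta_{ij}$ and $[\hat p_i,\hat p_j]\in\F_0A^{[0]}$. The last commutator has $\zeta$-weight $2$, so it is zero. Thus the $\hat p_i,\hat q_i$ generate a Weyl algebra. We define
\begin{equation}\label{e:def}
\Y_\mu^\theta=\{a\in A\mid[a,\hat p_i]=[a,\hat q_i]=0\text{ for all }i\},
\end{equation}
and abbreviate it to $\Y$. The filtration of $\Y$ in Theorem~A is the one induced by $\F^{\mu/2,\zeta}$. Since $\Y$ is graded by $\zeta$-weight, this filtration and $\F$ give the same Poisson algebra $\gr\Y$.

Let $\mathcal C\subseteq\C[X]$ be the Poisson centraliser of the $p_i$.

\begin{Proposition}\label{P:Weyl}
The algebra $\gr\Y$ is the Poisson centraliser of all the $p_i$ and $q_i$ in $\C[X]$. Restriction to $X_0$ gives isomorphisms $\gr\Y^{[m]}\to\C[X_0]^{[m]}$. For the resulting bracket on $\C[X_0]$, the restriction map $\mathcal C\to\C[X_0]$ is Poisson.
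\end{Proposition}

\begin{proof}
The derivations $\ad\hat p_i$ and $\ad\hat q_i$ all commute and preserve $A^{[m]}$. Each $\ad\hat q_i$ lowers the degree. Each $\ad\hat p_i$ preserves $\F_d$ and raises the $\zeta$-weight. By \eqref{e:bounded} they are locally nilpotent, so we can define
\[
\Pi_i'(a)=\sum_{r\ge0}\frac{1}{r!}\,\hat q_i^{\,r}(\ad\hat p_i)^r(a),\qquad
\Pi_i''(a)=\sum_{r\ge0}\frac{(-1)^r}{r!}\,\hat p_i^{\,r}(\ad\hat q_i)^r(a).
\]
The image of $\Pi_i'$ is killed by $\ad\hat p_i$, and $\Pi_i'$ commutes with the remaining derivations. The same holds for $\Pi_i''$ and $\ad\hat q_i$. So $\Pi=\prod_i\Pi_i''\Pi_i'$ is a projection of $A$ onto $\Y$, and it preserves every $\F_dA^{[m]}$. It follows that $\gr\Y^{[m]}=(\gr\Pi)(\C[X]^{[m]})$.

The map $\gr\Pi$ is given by the same formulas with Poisson brackets, so it is a projection onto the Poisson centraliser of the $p_i,q_i$. It is an algebra homomorphism which kills the $p_i,q_i$, and it is congruent to the identity modulo the ideal which they generate. Its kernel is therefore that ideal. This proves the first two claims.

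Taylor's formula for the locally nilpotent derivations $\{q_i,\cdot\}$ shows that $\mathcal C$ is a polynomial algebra over $\gr\Y$ in the $p_i$. These variables are Poisson central in $\mathcal C$, so setting them to zero is a Poisson map.
\end{proof}

\subsection{Proof of Theorem A}

Lemma~\ref{L:Phi} and Proposition~\ref{P:Weyl} give an isomorphism of commutative algebras
\[
\Phi^\sharp:R(y_\mu,\tau)=\C[\W_\mu^\tau]\isoto\C[X_0]\cong\gr\Y .
\]
We claim that
\begin{equation}\label{e:double}
\{\Phi^\sharp a,\Phi^\sharp b\}=2\,\Phi^\sharp\{a,b\}.
\end{equation}

Suppose first that $\mu$ and $\nu$ are antidominant. Let $g'$ and $g$ be the tautological points of $\W_\mu$ and $\W_\nu$. Put $x=g'\theta$ and $u=g\theta_0g^*$. By (Y4) and Lemma~\ref{L:RE},
\[
2\{x_1(z),x_2(w)\}=\mathrm{RE}(x)\ \text{ over }R(y_\mu,\tau),\qquad
\{u_1(z),u_2(w)\}=\mathrm{RE}(u)\ \text{ over }y_\nu .
\]
The coefficients of $u$ lie in $\mathcal C$ by Lemma~\ref{L:pq}. So by Proposition~\ref{P:Weyl} the second identity also holds for the restriction of $u$ to $X_0$, which is $\Phi^\sharp(x)$. The coefficients of $x$ generate $R(y_\mu,\tau)$, and \eqref{e:double} follows.

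In general, use Remark~\ref{R:shift} with $c$ large. Pullback along the first shift map is Poisson and preserves $K_1$-invariants and the functions $p_i,q_i$. By Proposition~\ref{P:Weyl} it restricts to a Poisson embedding $\gr\Y^\theta_\mu\to\gr\Y^\theta_{\mu+2\eta}$. Pullback along the second is a Poisson map $R(y_\mu,\tau)\to R(y_{\mu+2\eta},\tau)$, by functoriality. These two maps are intertwined by $\Phi^\sharp$. So \eqref{e:double} follows from the antidominant case.

Next we compare gradings. The filtration $\F^{\mu/2,\zeta}$ corresponds to the action $g(z)\mapsto t^{\mu/2}g(z/t)t^\zeta$. This action preserves the set of points $nz^\nu e^qs$ with $(n,q,s)\in X_0$. Since $\theta_0(\zeta)=\zeta$ and $\theta(\mu)=-\mu$, the map $\Phi$ intertwines it with $g'(z)\mapsto t^{\mu/2}g'(z/t)t^{\mu/2}$. So $\Phi^\sharp$ is graded. The brackets have degree $-1$, so multiplying $\Phi^\sharp$ by $2^{-d}$ in degree $d$ removes the factor $2$ in \eqref{e:double}. This gives the required isomorphism.

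For the PBW theorem, take the coordinates on \eqref{e:fixed} given by the root components of $n^{(r)}$ and by the components of $l^{(r)}$ in a basis of $\zeta$-eigenvectors. They have the degrees listed in Theorem~A. The map $\Phi$ commutes with conjugation by $t^\zeta$, so their pullbacks are homogeneous for the $\zeta$-weight too. By Proposition~\ref{P:Weyl}, a coordinate of height $m$ lifts to an element of $\Y^{[m]}$ of the same $\zeta$-weight. The ordered monomials of total height at most $m$ in these lifts lie in $\Y^{[m]}$, and their symbols form a basis of $\gr\Y^{[m]}$. By \eqref{e:bounded} they form a basis of $\Y^{[m]}$. Taking the union over $m$ completes the proof. \qed

\begin{proof}[Proof of the Corollary]
The slice $\overline{\W}{}^\lambda_\mu=\W_\mu\cap\overline{G[z]z^\lambda G[z]}$ is a closed Poisson subscheme of $\W_\mu$ \cite{KPW22}. The formula for $\tau$ carries the double coset of $z^\lambda$ to that of $z^{-\theta^{-1}(\lambda)}$, which is the same double coset by hypothesis. So $\tau$ preserves the slice. Now apply Dirac reduction to the surjection $y_\mu\to\C[\overline{\W}{}^\lambda_\mu]$ and use Theorem~A.
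\end{proof}

\section{Dominant shifts}

\subsection{The cotangent Lie algebra}

Let $\mu$ be dominant and $J=\{j\mid\mu_j=0\}$. Then $P^\pm$ is the parabolic subgroup attached to $\pm\mu$. So $c_\theta$ is defined whenever $\theta(\mu)=\mu$, and $\tau_\theta$ whenever $\theta(\mu)=-\mu$. The generators of $y_\mu$ have canonical degree at least $1$, and the graded pieces are finite dimensional. Let $\fm$ be the ideal of the point $z^\mu$. Then $\fd=\fm/\fm^2$ is a graded Lie algebra. A graded Poisson automorphism of $y_\mu$ induces an automorphism of $\fd$, which we call its \emph{linear part}.

Let $\g(j)$ be the $j$-eigenspace of $\ad\mu$. For $x\in\g(j)$ and $r\ge0$ consider the coordinate
\[
\ell_{x,r}(n_+z^\mu l\,n_-)=-\big(x,\ n_+^{(r+1)}+l^{(r+1)}+n_-^{(r+1)}\big).
\]
Pull its differential back along the Poisson map $G_1\to\W_\mu$, $h\mapsto\pi(z^\mu h)$. In the notation of \eqref{e:cot} the result is $xz^r$ if $j\ge0$, and $xz^{r-j}$ if $j<0$. Composing with the embedding $xz^r\mapsto xt^{2r+j}$, we obtain
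\[
\fd\cong\bigoplus_j\g(j)\,t^{|j|}\C[t^2]\subseteq\g[t],\qquad \ell_{x,r}\mapsto xt^{2r+|j|}.
\]
Here $xt^k$ has canonical degree $1+k/2$.

\begin{Lemma}\label{L:lin}
Every graded automorphism of $\fd$ has the form $[c,\theta]:xt^k\mapsto c^k\theta(x)t^k$, where $c\in\C^\times$, $\theta\in\hG$ and $\theta(\mu)=\pm\mu$. If $c^2=\pm1$ and $\theta(\mu)=c^2\mu$, then $[c,\theta]$ is the linear part of one of the maps in Lemma~\ref{L:aut}.
\end{Lemma}

\begin{proof}
Let $\phi$ be a graded automorphism. The operator $\chi=\phi\, t^2\phi^{-1}$ commutes with $\ad\fd$. Hence $[\chi(t^2x),y]=[t^2x,\chi y]=[t^2\chi(x),y]$ for all $x,y\in\fd$. As $\fd$ has trivial centre, $\chi$ is $\C[t^2]$-linear. It therefore acts on $\fd/(t^2-1)\fd=\g$, and does so by a scalar $c^2$, by Schur's lemma. Evaluation at $t=1$ is injective on each graded piece, so $\chi=c^2t^2$. After rescaling $t$, the map $\phi$ is $\C[t^2]$-linear and descends to some $\theta\in\hG$. Thus $\phi=[c,\theta]$.

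For each $k$, the map $\theta$ preserves $\g(-k)+\g(2-k)+\dots+\g(k)$. Taking orthogonal complements, it preserves each $\g(j)+\g(-j)$. So $\mu'=\theta(\mu)$ is central in $\g(0)$, hence lies in $\ft$, and $(\ad\mu')^2=(\ad\mu)^2$. That is, $\ad(\mu-\mu')\ad(\mu+\mu')=0$. If $\mu+\mu'\ne0$, the subalgebra generated by the image of $\ad(\mu+\mu')$ is a non-zero ideal, so it is $\g$. In that case $\mu'=\mu$.

The linear part of $c_\theta$ is $[1,\theta^{-1}]$. By \eqref{e:tauGauss}, the map $\tau_\theta$ pulls $\ell_{x,r}$ back to $(-1)^{r+\max(j,0)}\ell_{\theta x,r}$, so its linear part is $[\ii,\theta\,\ii^\mu]$. Since $[-c,\theta]=[c,\theta(-1)^\mu]$, the last claim follows.
\end{proof}

\begin{Lemma}\label{L:no}
If $\mu\ne0$, then no graded Poisson automorphism of $y_\mu$ has linear part $[\ii,1]$.
\end{Lemma}

\begin{proof}
Suppose that $\phi$ is such an automorphism. It fixes all elements of degree $1$, and in particular the span $\mathfrak h$ of the $H_j^{(1-\mu_j)}$. So it preserves weights.

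Choose $i$ with $\mu_i>0$. Let $D\subseteq y_\mu$ be the sum of the weight spaces for $\Z\alpha_i$. Let $D'$ be the span of the products $ab\in D$ of weight vectors whose weights are not in $\Z\alpha_i$. Then $D'$ is a $\phi$-stable Poisson ideal of $D$. By (Y1), $D/D'$ is the polynomial algebra in the symbols of the $E_i^{(r)}$, $F_i^{(r)}$ and $H_j^{(r)}$.

We work in $D/D'$. Write $e_r$ and $S$ for the symbols of $E_i^{(r)}$ and $S_i/2d_i$. By \eqref{e:rels},
\[
\{S,e_r\}=e_{r+1},\qquad\{e_3,e_2\}=d_ie_2^2 .
\]
Comparing degrees and weights gives $\phi(e_1)=be_1$ with $b\ne0$. It also gives $\phi(S)=-S+C$ with $C\in\operatorname{Sym}^2\mathfrak h$, because $E_i^{(1)}F_i^{(1)}$ has degree $2+\mu_i>2$. There are $h\in\mathfrak h$ and $a\in\C$ such that $\{C,e_r\}=he_r$ and $\{h,e_r\}=ae_r$ for all $r$. Therefore
\[
\phi(e_2)=b(he_1-e_2),\qquad\phi(e_3)=b(h^2e_1-2he_2+e_3).
\]
Apply $\phi$ to $\{e_3,e_2\}=d_ie_2^2$, expand the bracket, and then set $\mathfrak h$ to zero. This gives
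\[
(2a-d_i)e_2^2-a\,e_1e_3=d_ie_2^2 .
\]
So $a=0$ and $a=d_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem B}

Let $\phi$ be a graded Poisson involution of $y_\mu$, with linear part $[c,\theta']$. Conjugation by this linear part multiplies the operator $t^2$ by $c^2$, so $c^2=\pm1$.

Suppose that $\theta'(\mu)\ne c^2\mu$. Then $\mu\ne0$ and $\theta'(\mu)=(c/\ii)^2\mu$. By Lemma~\ref{L:lin}, $[c/\ii,\theta']$ is the linear part of a graded Poisson automorphism. Hence so is $[\ii,1]$, contrary to Lemma~\ref{L:no}.

So $\theta'(\mu)=c^2\mu$, and $\phi$ has the same linear part as an automorphism $\psi$ induced by some $c_\theta$ or $\tau_\theta$. By Lemma~\ref{L:aut}, $\psi^2$ is induced by conjugation by $\theta^2$ or by $\theta^{-2}(-1)^\mu$ respectively. Its linear part is trivial, so this element of $\hG$ is $1$. Thus $\psi$ is an involution of type (ii) or (i).

The automorphism $u=\phi\psi$ has trivial linear part, so it is unipotent on each graded piece. Then $\log u$ is a derivation of both the product and the bracket, and $v=\exp(\frac12\log u)$ is a graded Poisson automorphism. From $\psi u\psi=u^{-1}$ we get $\psi v\psi=v^{-1}$. Hence $v\psi v^{-1}=v^2\psi=\phi$. \qed

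\subsection{Proof of Theorem C}

Here $\fa^\pm=0$ and $\zeta=0$, so $\Y=A$. Identify $Y_\nu$ with its image under the shift homomorphism $Y_\nu\to Y$ with $\eta=-\nu$ and $\eta'=0$. This image is generated by $Y^\le$ and the $E_i^{(r)}$ with $r>\nu_i$, and its filtration $\F^{\nu,0}$ is induced from $Y$. By the counit axiom, an element $a\in Y$ lies in $\B$ if and only if $\Delta(a)\in Y\otimes\B$. So (Y3) gives
\[
\Y=\B\cap Y_\nu .
\]

By the PBW theorem $\grl Y_\nu=U(\mathfrak c)$, where
\[
\mathfrak c=\ft[z]\oplus\bigoplus_{\alpha>0}\big(\g_{-\alpha}[z]\oplus z^{\langle\nu,\alpha\rangle}\g_\alpha[z]\big)
\]
is the space of linear terms of $y_\nu\subseteq y_0$. We have $\fs\cap\mathfrak c=\fs_\nu$ because $\vartheta(\nu)=-\nu$. Hence $\grl\Y\subseteq U(\fs)\cap U(\mathfrak c)=U(\fs_\nu)$.

In Iwasawa coordinates the shift map $G_1\to\W_\nu$ is $(n,s,k)\mapsto(\overline{z^\nu nz^{-\nu}},s,k)$. So a covector at $1$ which is pulled back from $\W_\nu$ and kills $\Lie K_1$ is pulled back from $X$. By Proposition~\ref{P:lift}, every homogeneous element of $\fs\cap\mathfrak c$ is therefore the linear term of a symbol of $\Y$, and so lies in $\grl\Y$. This proves (1).

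For (2) take $J=\emptyset$, so that $Y^{[0]}=Y^\le$. The involution $\vartheta$ is $-1$ on $\ft$, so it is $T$-conjugate to $\omega$. The action of $T$ preserves $Y_\nu$, and so we may assume that $\vartheta=\omega$. By \cite[Theorem~B]{Lu25}, composed with $\kappa$, the twisted Yangian in the Drinfeld presentation is realised as such a $\B$, with
\[
b_{i,0}=E_i^{(1)}-F_i^{(1)},\qquad h_{i,1}=2S_i+C_i,
\]
where $C_i$ is a linear combination of squares of negative root vectors of $\g\subseteq Y$. Its defining relations include
\begin{gather}
[h_{i,1},b_{i,s}]=4d_i\,b_{i,s+1},\label{e:hb}\\
[b_{i,r+1},b_{i,s}]-[b_{i,r},b_{i,s+1}]=d_i(b_{i,r}b_{i,s}+b_{i,s}b_{i,r})-2(-1)^sh_{i,r+s+1}.\label{e:bb}
\end{gather}
We have $h_{i,1}\in Y^\le$ and $[C_i,E_i^{(r)}]\in Y^\le$. So \eqref{e:rels}, \eqref{e:hb} and induction give
\[
b_{i,s}\in E_i^{(s+1)}+Y^\le .
\]
Comparing \eqref{e:bb} with \eqref{e:rels} then gives $h_{i,r}\in\B^{[1]}$.

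Conjugation by $(-1)^\rho$ negates $b_{i,0}$ and fixes $h_{i,1}$. So it negates every $b_{i,s}$ and fixes every $h_{i,r}$. By Proposition~\ref{P:lift} for the triple $(\emptyset,\theta_0,0)$, it acts by $-1$ on $\gr\B^{[1]}/\gr\B^{[0]}$. Being an involution, it acts by $-1$ on $\B^{[1]}/\B^{[0]}$. Therefore $h_{i,r}\in\B^{[0]}\subseteq Y^\le$. We conclude that all $h_{i,r}$, and all $b_{i,s}$ with $s\ge\nu_i$, lie in $\B\cap Y_\nu=\Y$.

It remains to see that these elements generate $\Y$. Choose root vectors $x_\alpha$. The Lie algebra $\fs_\nu$ is spanned by $z\ft[z^2]$ and the elements
\[
\beta_{\alpha,r}=(x_\alpha+(-1)^r\omega x_\alpha)z^r\qquad(\alpha>0,\ r\ge\langle\nu,\alpha\rangle).
\]
The loop symbols of our elements span $z\ft[z^2]$ and the $\beta_{\alpha,r}$ with $\alpha$ simple. If $\alpha=\alpha'+\alpha_i$, then $[\beta_{\alpha',r},\beta_{\alpha_i,s}]$ is a non-zero multiple of $\beta_{\alpha,r+s}$, plus possibly an element of $\fs_\nu$ attached to a root of smaller height. By induction on height, the loop symbols generate $\fs_\nu$. Part (2) now follows from (1). \qed

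\end{document}
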